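\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The conductivity and the plasmon profile of ultra-fast Aluminum
with conserving electron-electron collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the linear quantum kinetic equation for hot electrons in an
arbitrary frozen array of ions, with electron-electron collisions that
conserve the momentum and the local density. For a single collision rate,
the conductivity and the long-wavelength plasmon profile follow in closed
form from the Kohn-Sham response matrix, to all orders in the electron-ion
potential and at any frequency and electron temperature. We prove a sharp
bound on the change caused by using any other collision operator. The
lifetime-broadened Kubo-Greenwood formula is shown to contain a spurious
resistivity, and its correction is given. For crystalline Aluminum we estimate
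that the static conductivity falls about threefold between 0.2 and 2 eV without
any added disorder. The value reported at 0.2 eV from X-ray scattering
violates an upper bound on the resistivity of the crystal.
\end{abstract}

\maketitle

{\it Introduction -}
An X-ray laser can heat the electrons of a metal to several eV before the
ions move. Sperling et al.~\cite{Sper} measured the plasmon of Aluminum in this
ultra-fast-matter (UFM) regime. They inferred a static conductivity
$\sigma(0)\approx2\times10^6$ S/m at an electron temperature $T_e=0.2$ eV,
nearly twenty times below that of the cold metal. Dharma-wardana~\cite{DW}
reproduced such values using phase shifts and a frozen-fluid structure factor
in the Ziman formula. He obtained the dynamic collision frequency $\nu(\omega)$
in a Born approximation fitted at $\omega=0$, and left its evaluation beyond
that approximation open.

Later theories differ on the role of the lattice. The Bragg peaks are counted
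as resistive in Refs.~\cite{DW,DW17}. Wetta and Pain~\cite{WP} subtract them,
following Ref.~\cite{RS}, because a perfect lattice does not scatter Bloch
electrons. Kubo-Greenwood (KG) calculations with Kohn-Sham states~\cite{Witte}
treat the ions to all orders, but omit electron-electron (e-e)
collisions~\cite{French}. Plasma kinetic theories~\cite{Plasma} include these
collisions, but not the band structure. Recently Robinson et al.~\cite{Rob}
used $GW$ lifetimes as the broadening in the KG formula, without vertex
corrections, and found a large drop in the conductivity of hot Beryllium.
The closest work to ours is that of Aleiner and Agam~\cite{AA}. They showed that
Bragg scattering becomes resistive when the e-e collision rate exceeds the band
gap. Their theory is static, and is of leading order in the ratio of the
lattice potential to $T_e$.

We present a conserving solution, Eqs.~(\ref{main}) and (\ref{B}), that holds
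for any ionic configuration, potential strength and frequency. We then bound
its dependence on the collision model, Eq.~(\ref{stab}). These results are
exact consequences of the kinetic equation (\ref{kin}), whose assumptions are
stated below. The numbers given for Aluminum are leading-order estimates.
We use atomic units, with $T_e$ expressed as an energy.

{\it The kinetic model for frozen ions -}
The ions occupy fixed positions in a periodically repeated cell of any size.
The valence electrons, of mean density $n$, have the Kohn-Sham Hamiltonian
$h=-\nabla^2/2+V(\vec r)$ with a local potential $V$. Its levels $E_a$ have
Fermi occupations $f_a=f(E_a)$ at $T_e$. Let $\omega_{ab}=E_a-E_b$ and
$w_{ab}=(f_b-f_a)/\omega_{ab}>0$, with $w_{ab}=-f'(E_a)$ when $\omega_{ab}=0$.
For one-body operators we use the Kubo scalar product per unit volume,
\begin{equation}
\langle\phi,\psi\rangle=\frac{2}{\Omega}\sum_{ab}w_{ab}\,\phi_{ab}^*\psi_{ab}.
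\end{equation}
If the density matrix changes by $\delta\rho_{ab}=w_{ab}\phi_{ab}$, the density
of an observable $O$ changes by $\langle O,\phi\rangle$. The electron number is
fixed, so all operators are taken orthogonal to the identity.

The map $L\phi=i[h,\phi]$ multiplies $\phi_{ab}$ by $i\omega_{ab}$, and is
anti-Hermitian. The momentum $p=-i\partial_x$ satisfies
\begin{equation}
\langle p,p\rangle=n,\qquad Lp=F\equiv-\partial_xV,
\end{equation}
the first relation being the $f$-sum rule. Let $P$ project on $p$, and let
$\Pi$ project on the local potentials $v(\vec r)$. These are expanded in a
finite but arbitrarily large set of reciprocal vectors $\vec G\ne0$, which
includes those of $V$. Time reversal preserves the scalar product and $v$, and
changes the signs of $p$ and $L$. Hence $\Pi p=0$.

We apply a unit field along $x$, varying as $e^{st}$. Real frequencies are
reached as the limit $s\to-i\omega$ from $\Re s>0$. The induced potential is
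$u\,\delta n\equiv U\phi$, where $u$ is the adiabatic
Hartree-exchange-correlation kernel at $\vec G\neq0$. The operator
$U=\Pi U\Pi$ is Hermitian. Since $Lx=p$, the linearized equation of motion is
\begin{equation}
s\phi+L(\phi+U\phi)+C\phi=p .
\end{equation}
We assume that the collision operator $C$ is frequency independent, Hermitian
and non-negative. The e-e interaction commutes with the density $n(\vec r)$ and
with the total momentum. Thus the e-e part of $C$ must satisfy
$\langle v,C_{ee}\phi\rangle=\langle p,C_{ee}\phi\rangle=0$ for all $\phi$,
that is,
\begin{equation}
\label{ward}
C_{ee}\Pi=0,\qquad C_{ee}\,p=0 .
\end{equation}
Here $p$ is the true momentum and not the crystal momentum, so Umklapp
processes are retained. Phonons or defects not contained in $V$ are
represented by a rate $\gamma$, with $C=C_{ee}+\gamma(1-\Pi)$.

Set $\psi=(1+U)\phi$ and $A=(1+U)^{-1}$. Then $Ap=p$, and $A>0$ for a
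stable equilibrium. The problem becomes
\begin{equation}
\label{kin}
(sA+L+C)\psi=p,\qquad \sigma=\langle p,\psi\rangle\equiv\frac{n}{s+\nu}.
\end{equation}
This defines $\sigma=\sigma_1+i\sigma_2$ and $\nu=\nu_1+i\nu_2$. We assume
cubic symmetry to simplify the notation. For a general cell, $P$ projects on
all three components of $\vec p$, and $\sigma$, $\nu$ and the quantity $B$
below are $3\times3$ matrices.

{\it The complex conductivity $\sigma(\omega)$ -}
The simplest operator obeying Eq.~(\ref{ward}) is
\begin{equation}
\label{model}
C_{ee}=\Gamma\,(1-\Pi-P).
\end{equation}
Relaxation models of this kind go back to Refs.~\cite{BGK,Mermin}.
Number conservation has been imposed for periodic potentials~\cite{Garik}, and
momentum conservation for the uniform gas~\cite{Morawetz}. Both are needed
here. Energy conservation adds no constraint in a cell with a center of
inversion, since $\psi$ is then odd while $h$ is even.

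Let $z=s+\Gamma+\gamma$. We define the Kohn-Sham response matrix $\chi(z)$,
acting on the Fourier coefficients of local potentials, by
\begin{equation}
\label{chi}
v^\dagger\chi(z)v'=\frac2\Omega\sum_{ab}w_{ab}\,v_{ab}^*v'_{ab}\,
\frac{\omega_{ab}^2}{\omega_{ab}^2+z^2}.
\end{equation}
The isothermal static response is given by
$v^\dagger\chi_Tv'=\langle v,v'\rangle$. We also set
\begin{equation}
\Lambda=\chi(z)^{-1}-\chi_T^{-1},\qquad \tilde\chi=(\chi_T^{-1}+u)^{-1}.
\end{equation}
For $\Re z>0$, both $z\chi$ and $(\chi_T-\chi)/z$ have positive-definite
Hermitian parts, so $\chi$ and $\Lambda$ are invertible. Finally, let
$g=\chi_TF$. A rigid shift of $V$ shifts the density rigidly, so $g$ consists of
the Fourier coefficients of $\partial_xn(\vec r)$. The solution of
Eqs.~(\ref{kin}) and (\ref{model}) is
\begin{eqnarray}
\label{main}
\nu(\omega)&=&\gamma+\frac{zB}{1-B},\\
\label{B}
B&=&\frac1{nz}\,g^\dagger\left[z\Lambda^{-1}+s\tilde\chi\right]^{-1}g .
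\end{eqnarray}

To derive this, write the operator in Eq.~(\ref{kin}) as $M-\Gamma P$, where
\begin{equation}
M=z+L-(z-sA)\Pi .
\end{equation}
Since $P\psi=p\,\sigma/n$, we have $\psi=(1+\Gamma\sigma/n)M^{-1}p$. Hence
\begin{equation}
\label{step1}
\frac1\sigma=\frac1{\langle p,M^{-1}p\rangle}-\frac\Gamma n .
\end{equation}
Next, $Mp=zp+F$ gives $M^{-1}p=(p-M^{-1}F)/z$. Also $M^\dagger p=z^*p-F$, and
$\langle M^\dagger p,M^{-1}F\rangle=\langle p,F\rangle=0$. These give
$z\langle p,M^{-1}F\rangle=\langle F,M^{-1}F\rangle$. Therefore
\begin{equation}
\label{step2}
\langle p,M^{-1}p\rangle=\frac nz-\frac{\langle F,M^{-1}F\rangle}{z^2}.
\end{equation}
As $F$ is local, only $v=\Pi M^{-1}F$ is needed. It obeys
\begin{equation}
v=K[F+(z-sA)v],\qquad K=\Pi(z+L)^{-1}\Pi .
\end{equation}
By time reversal, only the part $z/(z^2-L^2)$ of the resolvent contributes
to $K$. Equation~(\ref{chi}) then gives $K=\chi_T^{-1}(\chi_T-\chi)/z$, so that
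\begin{equation}
\chi_T(K^{-1}-z)=z\chi_T(\chi_T-\chi)^{-1}\chi=z\Lambda^{-1}.
\end{equation}
On local potentials $U=u\chi_T$, and hence $\chi_TA=\tilde\chi$. The equation
for $v$ becomes $(z\Lambda^{-1}+s\tilde\chi)v=g$. Thus
$\langle F,M^{-1}F\rangle=g^\dagger v=nzB$. Equations (\ref{step1}) and
(\ref{step2}) yield $n/\sigma=z/(1-B)-\Gamma$, which is Eq.~(\ref{main}).

No expansion in $V$ was made. If we set $\Gamma=\gamma=0$ and keep only the
second order in $V$, the matrices are diagonal and
\begin{equation}
\nu=\frac1{3ns}\sum_{\vec G}G^2|V^{\rm ion}_G|^2
\left[\frac{\chi_T}{1+u\chi_T}-\frac{\chi}{1+u\chi}\right],
\end{equation}
where $V_G^{\rm ion}=(1+u\chi_T)V_G$. This is Hopfield's
formula~\cite{Hopfield}, the approximation used in Ref.~\cite{DW}.

{\it The static limit and the Kubo-Greenwood formula -}
At $s=0$ the kernel $u$ drops out, and $B=g^\dagger\Lambda g/nz^2$ with
$z=\Gamma+\gamma$. The static KG conductivity with a Lorentzian of half-width
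$z$ is $\sigma_{KG}=\langle p,(z+L)^{-1}p\rangle$. The argument that gave
Eq.~(\ref{step2}) shows that $\sigma_{KG}=n/z-F^\dagger(\chi_T-\chi)F/z^3$.
Using the identity
$\Lambda-\chi_T^{-1}(\chi_T-\chi)\chi_T^{-1}=\Lambda\chi\Lambda$, we obtain
\begin{equation}
\label{KG}
\frac1{\sigma(0)}=\frac1{\sigma_{KG}-\delta}-\frac\Gamma n,\qquad
\delta=\frac{g^\dagger\Lambda\chi\Lambda g}{z^3}\ge0 .
\end{equation}
The term $\delta$ restores the continuity equation, and $-\Gamma/n$ restores
momentum conservation. Beyond $\sigma_{KG}$ and the density, they require only
the static response and the response at one imaginary frequency.

The second correction is large. For $V=\gamma=0$ the current cannot decay, yet
the broadened KG formula gives the resistivity $\Gamma/n$.
Reference~\cite{Rob} reports a nearly constant broadening of 6.5 eV for Be at
1.97 g/cm$^3$ and 6.8 eV. With two valence electrons per atom,
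$\Gamma/n\approx130\ \mu\Omega\,$cm, or half of this if 6.5 eV is a full
width. This spurious term must be removed, and $\delta$ included, before the
drop in conductivity is attributed to e-e scattering.

State-dependent widths can be treated in the same way. Let $D$ multiply
$\phi_{ab}$ by $(\Gamma_a+\Gamma_b)/2$, and let $e_i$ run over the conserved
operators. Define $C_{ee}\phi=D(\phi-\xi)$, where $\xi=\sum c_ie_i$ is fixed by
$\langle e_i,D(\phi-\xi)\rangle=0$. This operator is Hermitian and
non-negative, and obeys Eq.~(\ref{ward}). For $s=\gamma=0$ we have
$\psi=R(p+D\xi)$, where $R=(L+D)^{-1}$ is diagonal in the pairs $ab$. Solving
for the $c_i$ gives
\begin{equation}
\label{statedep}
\sigma(0)=\langle p,Rp\rangle+\sum_{ij}\langle p,RDe_i\rangle
(N^{-1})_{ij}\langle e_j,DRp\rangle ,
\end{equation}
with $N_{ij}=\langle e_i,(D-DRD)e_j\rangle$. The identity operator drops out,
leaving $p$ and the plane waves with $\vec G\neq0$. The first term is the
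lifetime-broadened KG formula, and the second is its conserving correction.

{\it Bounds for a general collision operator -}
The true $C$ is not of the form (\ref{model}). Suppose that two Hermitian
non-negative collision operators satisfy
\begin{equation}
\label{comp}
C'/\kappa\le C\le\kappa\,C',
\end{equation}
for some $\kappa\ge1$. They need not commute with each other or with $L$. Then,
for any $V$ and at every real frequency,
\begin{equation}
\label{stab}
\frac{|\sigma-\sigma'|^2}{\sigma_1\sigma_1'}\le\kappa+\frac1\kappa-2 .
\end{equation}

For the proof, take $s=\epsilon-i\omega$ and absorb $\epsilon A$ into both $C$
and $C'$. This preserves Eq.~(\ref{comp}) and makes both operators strictly
positive. The remainder $J=L-i\omega A$ is anti-Hermitian. Let
$(C+J)\psi=p$ and $(C'-J)\eta=p$. Then $\sigma=\langle p,\psi\rangle$ and
$\sigma'=\langle\eta,p\rangle$, so that
\begin{gather}
\sigma_1=\langle\psi,C\psi\rangle,\qquad
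\sigma_1'=\langle\eta,C'\eta\rangle,\\
\sigma'-\sigma=\langle\eta,(C-C')\psi\rangle .
\end{gather}
The spectrum of $X=C'^{-1/2}CC'^{-1/2}$ lies in $[1/\kappa,\kappa]$, and
\begin{equation}
\sigma'-\sigma=\langle C'^{1/2}\eta,\,(X^{1/2}-X^{-1/2})\,
X^{1/2}C'^{1/2}\psi\rangle .
\end{equation}
The vectors $C'^{1/2}\eta$ and $X^{1/2}C'^{1/2}\psi$ have squared norms
$\sigma_1'$ and $\sigma_1$. The operator between them has norm at most
$\kappa^{1/2}-\kappa^{-1/2}$. The Schwarz inequality and the limit
$\epsilon\to0$ give Eq.~(\ref{stab}).

The left side of Eq.~(\ref{stab}) measures hyperbolic distance in the right
half-plane. It is unchanged if both arguments are inverted, multiplied by a
positive number, or shifted by an imaginary one. The same inequality therefore
holds for $\nu=n/\sigma+i\omega$ and for $Y=1/(4\pi\sigma-i\omega)$. The
dielectric function is $\varepsilon=1+4\pi i\sigma/\omega$, and the loss
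function is $-\Im(1/\varepsilon)=\omega\Re Y$. Keeping only real parts in
Eq.~(\ref{stab}), we find that {\it $\sigma_1(\omega)$, $\nu_1(\omega)$ and the
plasmon profile each change by at most a factor $\kappa$, at every frequency}.

In particular, if the rates of all the non-conserved modes lie between
$\Gamma_-$ and $\Gamma_+$, then Eq.~(\ref{main}) with
$\Gamma=(\Gamma_+\Gamma_-)^{1/2}$ is accurate to
$\kappa=(\Gamma_+/\Gamma_-)^{1/2}$. When the rates depend strongly on energy,
the operator used in Eq.~(\ref{statedep}) is the appropriate reference. We have
not evaluated $\kappa$ for the screened Coulomb interaction.

A static bound that needs no such information follows from Kohler's variational
argument~\cite{Ziman}, which remains valid in the presence of interband
coherence. Let $p_d$ be the part of $p$ with $\omega_{ab}=0$. The optical mass
$m$ is defined by $\langle p_d,p_d\rangle=n/m$. Since $Lp_d=0$,
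Eq.~(\ref{kin}) at $s=0$ gives $\langle p_d,C\psi\rangle=n/m$. The Schwarz
inequality then gives $(n/m)^2\le\langle p_d,Cp_d\rangle\,\sigma(0)$. Now
$\Pi p_d=0$ by time reversal. Also $C_{ee}$ acts only on $q=p_d-p/m$, whose
squared norm is $n(m-1)/m^2$. Hence, for any conserving $C_{ee}$,
\begin{equation}
\label{upper}
\nu(0)\le m\gamma+(m-1)\bar\Gamma,\qquad
\bar\Gamma=\frac{\langle q,C_{ee}q\rangle}{\langle q,q\rangle}.
\end{equation}

This also shows that Eq.~(\ref{stab}) is sharp. Take the model (\ref{model})
with $\gamma=0$ and $m>1$. Equations (\ref{KG}) and (\ref{upper}) give
$n/\sigma_{KG}-\Gamma\le\nu(0)\le(m-1)\Gamma$. As $\Gamma\to0$ we have
$\Gamma\sigma_{KG}\to n/m$, so $\nu(0)/\Gamma\to m-1$. The rates $\Gamma$ and
$\kappa\Gamma$ then saturate Eq.~(\ref{stab}).

{\it Isochoric crystalline Aluminum -}
We now evaluate Eq.~(\ref{B}) approximately, treating each Bragg plane with two
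plane waves. This is the leading order in $V_G/E_F$, where $E_F$ is the Fermi
energy. By inversion symmetry, only the potentials $\sin(\vec G\cdot\vec r)$
couple to $F$. In the pair of states $\vec k$ and $\vec k-\vec G$ we have
$h={\rm const}+(\Delta/2)\tau_z+V_G\tau_x$, where
$\Delta=\vec k\cdot\vec G-G^2/2$ and the $\tau$'s are Pauli matrices. The sine
is proportional to $\tau_y$. It connects the two eigenstates, which are split by
$(\Delta^2+4V_G^2)^{1/2}$, with a strength independent of $V_G$. Using the
free-electron weights $w$, we get
\begin{eqnarray}
\label{nfe}
(\chi_T-\chi)_G&=&2\int\frac{d^3k}{(2\pi)^3}\,
\frac{w\,z^2}{\Delta^2+\zeta_G^2}\nonumber\\
&=&\frac{z^2}{\zeta_G^2}\left[\chi^0(G,0)-\chi^0(G,\zeta_G)\right].
\end{eqnarray}
Here $\zeta_G=(z^2+4V_G^2)^{1/2}$, and $\chi^0(G,\zeta)$ is the (positive)
Lindhard function at $T_e$ and frequency $i\zeta$. With $\chi_T=\chi^0(G,0)$,
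this specifies $\nu(\omega)$ from the static limit to the plasmon.

For $|z|\ll E_F$ the integral is dominated by the Bragg plane. There
$d^3k=2\pi\,dE\,d\Delta/G$ with $E\ge G^2/8$, and $w=-f'(E)$. The integral
equals $z^2f(G^2/8)/(2\pi G\zeta_G)$, and Eq.~(\ref{B}) reduces to
\begin{equation}
\label{BAl}
B=\sum_{\vec G}\frac{a_G\,f(G^2/8)}{(z^2+4V_G^2)^{1/2}},\qquad
a_G=\frac{GV_G^2}{6\pi n}.
\end{equation}
Two known results serve as checks. At $\Gamma=0$ we recover the
parallel-band absorption of Ashcroft and Sturm~\cite{AS} at $\omega=2|V_G|$.
At $\omega=\gamma=0$, to first order in $B$, we recover the crossover formula of
Ref.~\cite{AA}, where $1-B$ appears as a velocity renormalization that is
neglected. The Bragg peaks carry no resistance as $z\to0$, as assumed in
Ref.~\cite{WP}. They carry their full Ziman weight, as assumed in
Refs.~\cite{DW,DW17}, only if $z\gg2|V_G|$.

We take $n=1.81\times10^{23}$ cm$^{-3}$, for which $E_F=11.67$ eV and
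$\omega_p=15.8$ eV. The Fermi-surface values of the potential are
$V_{111}=0.0179$ Ry and $V_{200}=0.0562$ Ry~\cite{AS}. For these two shells,
$G^2/8=6.89$ and 9.18 eV, the gaps are 0.487 and 1.529 eV, and the sums of
$a_G$ are 0.049 and 0.419 eV. At $T_e=0$ and $z\to0$, Eq.~(\ref{BAl}) gives
$B=0.375$ and $m=1/(1-B)=1.60$. The measured Drude frequency,
$12.5\pm0.3$ eV~\cite{SS}, corresponds to $m=1.60\pm0.08$.

We fix $\gamma=0.057$ eV from the room-temperature conductivity,
$37\times10^6$ S/m, and hold it constant. For $T_e\le2$ eV we use the
Quinn-Ferrell rate~\cite{QF} in its Fermi-liquid form,
$(\sqrt3\pi^2/128)\,\omega_p[(E-\mu)^2+\pi^2T_e^2]/E_F^2$, where $\mu$ is the
chemical potential. Its thermal average is $\Gamma\approx0.20\,T_e^2$ in eV
units. This form fails at 6 eV, where we treat $\Gamma$ as a parameter.

\begin{table}
\caption{Estimates for crystalline Al from Eqs.~(\ref{main}) and (\ref{BAl}),
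using the (111) and (200) shells. Energies are in eV and conductivities in
$10^6$ S/m. The last three columns use the same inputs. They give the result
with no e-e collisions, with fully resistive Bragg peaks
($\nu=\gamma+\sum a_Gf$), and with lifetime broadening alone
($\nu\to\nu+\Gamma$).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$T_e$&$\mu$&$\Gamma$&$B$&$\nu(0)$&$\sigma(0)$&$\Gamma=0$&Ziman&KG\\
\hline
0.2&11.67&0.008&0.374&0.096&35&37&6.4&32\\
1&11.60&0.2&0.336&0.187&18&38&6.8&8.7\\
2&11.38&0.8&0.224&0.305&11&41&8.1&3.0\\
6&8.49&1&0.130&0.215&16&48&12&2.8\\
6&8.49&2&0.090&0.261&13&48&12&1.5\\
6&8.49&4&0.052&0.281&12&48&12&0.8
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} follows by direct substitution. The conductivity falls about
threefold by 2 eV although the lattice is unchanged. Each of the three simpler
prescriptions departs from our result by a factor of four or more somewhere in
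the table. At 6 eV our result is insensitive to $\Gamma$. However, higher shells
then add positive terms to $B$, so these entries overestimate $\sigma(0)$.
For example, the (220) shell adds about $0.33\,V_{220}^2$ to $\sum a_Gf$, in eV
units.

The conclusion at 0.2 eV needs neither the single-rate model nor the
two-plane-wave approximation. A conductivity of $2\times10^6$ S/m means
$\nu(0)=1.7$ eV. With the measured $m$, and $m\gamma=0.09$ eV,
Eq.~(\ref{upper}) would require $\bar\Gamma\ge2.6$ eV. This is some 300 times
the Fermi-liquid estimate. Wetta and Pain~\cite{WP} could not obtain the
reported value from phonon scattering in the solid. Equation~(\ref{upper}) shows
that strong scattering by the lattice and e-e collisions cannot supply the
difference. Either the sample was far from a good crystal, as they suggest, or
the quantity extracted from the plasmon is not $\sigma(0)$.

{\it The plasmon profile and $\nu(\omega)$ -}
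At small wavevectors, the scattered intensity is a Bose factor times
\begin{equation}
-\Im\frac1\varepsilon=\frac{\omega_p^2\,\omega\nu_1}
{(\omega_p^2-\omega^2+\omega\nu_2)^2+\omega^2\nu_1^2}.
\end{equation}
Equations (\ref{main}) and (\ref{B}) determine this profile, including local
fields. Its full width is close to $\nu_1(\omega_p)$. Lifetime broadening
alone would add the whole of $\Gamma$ to the width. In the conserving theory,
$\Gamma$ only modifies the damping due to the ions.

For $u=0$ and $\omega\gg\Gamma,\gamma,|V_G|$, Eq.~(\ref{B}) becomes
$zB=\sum G^2V_G^2(\chi_T-\chi)_G/3ns$. The imaginary part of the Lindhard
function then gives the Born result
\begin{equation}
\nu_1(\omega)=\gamma+\sum_{\vec G}a_G\bar f_G,\qquad
\bar f_G=\frac1\omega\int_{E_-}^{E_+}f(E)\,dE,
\end{equation}
with $E_\pm=(\omega\pm G^2/2)^2/2G^2$. At $\omega_p$ the two shells have
$\bar f_G=0.66$ and 0.55 for $T_e=0.2$ eV, and 0.48 and 0.41 for $T_e=6$ eV.
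The corresponding widths are 0.32 and 0.25 eV.

Thus the width exceeds $\nu(0)$ more than threefold at 0.2 eV, since Bragg
planes damp the plasmon even when they carry little resistance. At 6 eV the two
are comparable, because e-e collisions have made the Bragg planes resistive.
This identifies one physical cause of the difficulty of inferring $\sigma(0)$
from a plasmon, which was shown statistically in Ref.~\cite{Hentschel}. The
measurements of Ref.~\cite{Sper} were made at finite wavevectors, where there is
additional damping, and we have not fitted them.

In conclusion, the conductivity and the long-wavelength plasmon profile of
electrons among frozen ions have been obtained to all orders in the ionic
potential, with conserving e-e collisions. The Born, Ziman and Kubo-Greenwood
descriptions are limits of the solution, and its dependence on the collision
operator obeys a sharp bound. For Aluminum the theory predicts a steep fall of
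$\sigma(0)$ between 0.2 and 2 eV while the crystal is still intact. Terahertz
measurements combined with diffraction~\cite{THz} could test this prediction.

\begin{thebibliography}{99}
\bibitem{Sper} P. Sperling et al., Phys. Rev. Lett. {\bf 115}, 115001 (2015).
The value at 0.2 eV is as quoted in Ref.~\cite{WP}.
\bibitem{DW} M. W. C. Dharma-wardana, arXiv:1601.07566 (2016).
\bibitem{DW17} M. W. C. Dharma-wardana et al., Phys. Rev. E {\bf 96}, 053206
(2017).
\bibitem{WP} N. Wetta and J.-C. Pain, arXiv:2205.06145 (2022); see also
arXiv:2608.00057 (2026).
\bibitem{RS} A. M. Rosenfeld and M. J. Stott, Phys. Rev. B {\bf 42}, 3406
(1990).
\bibitem{Witte} B. B. L. Witte et al., Phys. Rev. Lett. {\bf 118}, 225001
(2017).
\bibitem{French} M. French et al., Phys. Rev. E {\bf 105}, 065204 (2022).
Adding a relaxation-time term to the Kohn-Sham kinetic equation was suggested
by J. Dufty et al., arXiv:1709.04732 (2017).
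\bibitem{Plasma} H. Reinholz, G. R\"opke, S. Rosmej and R. Redmer, Phys. Rev. E
{\bf 91}, 043105 (2015); L. J. Babati, N. R. Shaffer, L. Jose and
S. D. Baalrud, arXiv:2606.02890 (2026).
\bibitem{Rob} B. P. Robinson, A. Kononov, L. J. Stanek, A. D. Baczewski,
A. Schleife and S. B. Hansen, arXiv:2605.11308 (2026).
\bibitem{AA} I. L. Aleiner and O. Agam, arXiv:1706.06256 (2017), Eqs.~(24)
and (27).
\bibitem{BGK} P. L. Bhatnagar, E. P. Gross and M. Krook, Phys. Rev. {\bf 94},
511 (1954). For state-dependent rates see J. Callaway, Phys. Rev. {\bf 113},
1046 (1959).
\bibitem{Mermin} N. D. Mermin, Phys. Rev. B {\bf 1}, 2362 (1970).
\bibitem{Garik} P. Garik and N. W. Ashcroft, Phys. Rev. B {\bf 21}, 391 (1980).
\bibitem{Morawetz} K. Morawetz and U. Fuhrmann, arXiv:nucl-th/0003044 (2000).
\bibitem{Hopfield} J. J. Hopfield, Phys. Rev. {\bf 139}, A419 (1965).
\bibitem{Ziman} J. M. Ziman, {\it Electrons and Phonons} (Oxford, 1960), Ch.~7.
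\bibitem{AS} N. W. Ashcroft and K. Sturm, Phys. Rev. B {\bf 3}, 1898 (1971);
N. W. Ashcroft, Philos. Mag. {\bf 8}, 2055 (1963).
\bibitem{SS} D. Y. Smith and B. Segall, Phys. Rev. B {\bf 34}, 5191 (1986).
\bibitem{QF} J. J. Quinn and R. A. Ferrell, Phys. Rev. {\bf 112}, 812 (1958).
\bibitem{Hentschel} T. W. Hentschel, A. Kononov, A. D. Baczewski and
S. B. Hansen, arXiv:2408.15346 (2024).
\bibitem{THz} B. K. Ofori-Okai et al., Nat. Commun. {\bf 16}, 10541 (2025).
\end{thebibliography}

\end{document}
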